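# Optimal estimates of the nonlinear Fourier transform for the defocusing NLS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be the Birkhoff map of the defocusing NLS equation on the circle. For every real $s>0$ we determine, up to constants depending only on $s$, how large $\|\Omega(u)\|_s$ can be given $\|u\|_0$ and $\|u\|_s$, and how large $\|u\|_s$ can be given $\|\Omega(u)\|_0$ and $\|\Omega(u)\|_s$. This gives the optimal form of Molnar's two sided estimates and extends them from integer to real orders. The bound for the inverse map changes at $s=3/4$. It is saturated by trains of dark solitons above this order and by slowly modulated waves below it, and at $s=3/4$ it carries a logarithmic factor, which we determine.

## 1 Introduction

The *defocusing nonlinear Schrödinger equation*
$$
i\partial_tu=-\partial_x^2u+2|u|^2u,\qquad x\in\mathbb T=\mathbb R/\mathbb Z,
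$$
has global Birkhoff coordinates [6]. They define a bi-analytic diffeomorphism $\Omega\colon u\mapsto(x_n,y_n)_{n\in\mathbb Z}$ from $L^2(\mathbb T,\mathbb C)$ onto $\ell^2\times\ell^2$, called the *Birkhoff map* or *nonlinear Fourier transform*. The flow preserves each action $I_n=(x_n^2+y_n^2)/2$. For $s\ge0$ put
$$
\|u\|_s^2=\sum_{n\in\mathbb Z}(1+2\pi|n|)^{2s}|\hat u_n|^2,\qquad
\|\Omega(u)\|_s^2=\sum_{n\in\mathbb Z}(1+2\pi|n|)^{2s}I_n .
$$
These norms coincide for $s=0$, and for integer $s$ one is finite if and only if the other is [6]. Molnar [17] proved for all integers $m\ge1$ that
$$
\begin{aligned}
\|\Omega(u)\|_m&\le c_m\bigl(\|u\|_m+(1+\|u\|_1)^{2m}\|u\|_0\bigr),\\
\|u\|_m&\le c_m\bigl(\|\Omega(u)\|_m+(1+\|\Omega(u)\|_1)^{4m-3}\|\Omega(u)\|_0\bigr).
\end{aligned}\tag{1}
$$

We find the best possible estimates of this kind, for all real orders. For $s>0$ let
$$
\theta=\min\Bigl\{\frac{4s}{2s+3},\frac1{2s}\Bigr\}
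=\begin{cases}4s/(2s+3),&s\le3/4,\\ 1/(2s),&s\ge3/4,\end{cases}
$$
and for $A,B>0$ define
$$
\begin{aligned}
\Phi_s(A,B)&=B+A^{s+1/2}B^{1/2},\\
\Psi_s(A,B)&=\begin{cases}B+A^{(s+1)(1-\theta)}B^\theta,&s\ne3/4,\\
B+A^{7/12}B^{2/3}\log^{1/6}(2+A^{7/4}/B),&s=3/4.\end{cases}
\end{aligned}
$$
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending at most on $s$, and $X\asymp Y$ if also $Y\lesssim X$.

**Theorem 1.** *For every real $s>0$ and every nonzero $u\in H^s$,*
$$
\text{(i)}\quad\|\Omega(u)\|_s\lesssim\Phi_s\bigl(\|u\|_0,\|u\|_s\bigr),\qquad
\text{(ii)}\quad\|u\|_s\lesssim\Psi_s\bigl(\|\Omega(u)\|_0,\|\Omega(u)\|_s\bigr).
$$

Both estimates are optimal for all values of the two norms on the right hand side.

**Theorem 2.** *For every real $s>0$ and all $0<A\le B$,*
$$
\begin{aligned}
\text{(i)}\quad&\sup\{\|\Omega(u)\|_s:\ \|u\|_0\le A,\ \|u\|_s\le B\}\asymp\Phi_s(A,B),\\
\text{(ii)}\quad&\sup\{\|u\|_s:\ \|\Omega(u)\|_0\le A,\ \|\Omega(u)\|_s\le B\}\asymp\Psi_s(A,B).
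\end{aligned}
$$

Parts (i) rest on the following estimate of the actions.

**Theorem 3.** *For every real $s>0$ and every $u\in H^s$,*
$$
\|\Omega(u)\|_s^2+\|\Omega(u)\|_0^{2s+2}\asymp\|u\|_s^2+\int_{\mathbb T}|u|^{2s+2}\,\mathrm dx .
$$

Parts (ii) lie deeper. They concern the regime $\|\Omega(u)\|_s\ll\|u\|_0^{s+1}$, where both sides of Theorem 3 are governed by the mass alone. Dropping this finer information by Young's inequality, we get a direct strengthening of (1).

**Corollary 4.** *For every real $s>0$ and every $u\in H^s$,*
$$
\|\Omega(u)\|_s\lesssim\|u\|_s+\|u\|_0^{2s+1},\qquad
\|u\|_s\lesssim\|\Omega(u)\|_s+\|\Omega(u)\|_0^{s+1}.
$$

We do not optimise the implicit constants, and we treat neither negative orders nor weights other than powers.

*Outline.* The actions are the masses that a certain measure $\mu$ gives to the spectral gaps of the Zakharov–Shabat operator. We show that $\mu$ is the spectral measure of the vector $(u,0,0,\dots)$ for the linear operator
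$$
J=\begin{pmatrix}D&\bar u&&\\u&D/2&\bar u&\\&u&D/3&\ddots\\&&\ddots&\ddots\end{pmatrix},\qquad D=i\partial_x .
$$
The spectral projections of $J$ give a Littlewood–Paley decomposition adapted to $u$, with no smallness condition. This yields Theorem 3 and controls the frequencies of $u$ above $\|u\|_0$. For $s<1$ the main difficulty lies in the lower frequencies, which come from the slow variation of the phase of $u$. We bound the increments of the phase by an integral of $\mu$ that is singular at the two points $\pm2\|u\|_0$. The order $3/4$ results from the competition between this singularity and the square root decay of $\mu$ at these points.

*Related results.* Two sided estimates for $s=1$ are due to Korotyaev [12], see also Korotyaev & Kargaev [13]. The second estimate of Corollary 4 for $s=1$ is in [17, Section 5]. Kappeler, Schaad & Topalov [8] proved that $\Omega$ is a one-smoothing perturbation of the Fourier transform and studied it on bounded subsets of $H^s$, $s\ge1$. Maspero [16] obtained tame estimates near the origin. Conserved quantities of fractional order were constructed by Koch & Tataru [11] and Killip, Vişan & Zhang [9], and on a nonzero background by Koch & Liao [10].

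Several of our tools have precursors. Writing the quasimomentum as the mean of a solution of a Riccati equation goes back to Johnson & Moser [7]. Formula (10) below is a version of an identity of Kotani [14], and the positivity of (11) is analogous to an inequality of Deift & Simon [4]. Identity (7) belongs to the family of quasimomentum identities used in [12, 13, 17]. Suragan [18] recently used the sequence of powers of a reflection coefficient to linearise the Schur recursion and prove the nonlinear Hausdorff–Young inequality; Lemma 5 rests on a similar mechanism. Proposition 10 is inspired by the classical formula for the total phase shift on the line in terms of scattering data [5].

*Organisation of the paper.* Section 2 fixes the notation and rescales the problem. Section 3 introduces $J$. Sections 4 and 5 prove Theorem 3, Theorem 1 (i), and Theorem 1 (ii) for $s\ge1$. Section 6 treats $s<1$, and Section 7 proves Theorem 2. Appendix A contains a product estimate.

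## 2 Setup

It is convenient to allow smooth potentials $u$ of any period $\ell$. Implicit constants never depend on $\ell$. We denote by $\mathbb E$ the mean over a period and put
$$
\|g\|^2=\mathbb E|g|^2,\qquad[g]_s=\||D|^sg\|,\qquad[g]_0=\|g\|,\qquad\Pi_N=1_{[-N,N]}(D).
$$
For a complex number $z$ we write $\eta=\operatorname{Im}z$.

The Zakharov–Shabat equation with spectral parameter $z/2$ reads
$$
iy_1'+uy_2=\tfrac z2y_1,\qquad-iy_2'+\bar uy_1=\tfrac z2y_2.\tag{2}
$$
We use the following standard facts on its quasimomentum, see [6], [13] and [17, Section 2]. There is a function $p$, analytic in the upper half plane and continuous up to the real axis, with these properties.

* For $\eta>0$ one has $\operatorname{Im}p(z)>0$, and $e^{i\ell p(z)/2}$ is a Floquet multiplier of (2). Moreover $p(i\eta)=i\eta+o(1)$ as $\eta\to\infty$.
* On the real axis, $P(t)=\operatorname{Re}p(t)$ is nondecreasing and equals $2\pi n/\ell$ on the $n$th spectral gap.
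* The measure $\mathrm d\mu=\frac1{2\pi}\operatorname{Im}p(t)\,\mathrm dt$ is carried by the gaps. If $\ell=1$, the $n$th gap has measure $I_n$.

In the notation of [17], $p(z)=2iF(z/2)$. The function $p$ does not change if $\ell$ is replaced by a multiple. Put
$$
\mathcal I=\int|P|^{2s}\,\mathrm d\mu .
$$
For $\ell=1$ we have $\mathcal I=\sum|2\pi n|^{2s}I_n$, so $\|\Omega(u)\|_s^2\asymp\|u\|_0^2+\mathcal I$.

Replacing $u(x)$ by $ru(rx)$ changes $p(z)$ into $rp(z/r)$. It multiplies $\|u\|$ by $r$, and each of $\mathcal I$, $[u]_s^2$ and $\mathbb E|u|^{2s+2}$ by $r^{2s+2}$. We call $u$ *normalised* if it is smooth and periodic with $\|u\|=1$. For normalised $u$ we shall prove
$$
\mathcal I+1\asymp[u]_s^2+\mathbb E|u|^{2s+2},\tag{3}
$$
$$
[u]_s^2\lesssim\Theta(\mathcal I),\qquad
\Theta(y)=\begin{cases}y+y^\theta,&s\ne3/4,\\y+y^{2/3}\log^{1/3}(2+1/y),&s=3/4,\end{cases}\tag{4}
$$
where $\Theta(0)=0$.

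*Proof of Theorems 1 and 3, given (3) and (4).* Let $u$ be smooth and $1$-periodic. Theorem 3 follows from (3) by scaling. It implies Theorem 1 (i), because the Sobolev inequality and interpolation give
$$
\int_{\mathbb T}|u|^{2s+2}\,\mathrm dx\lesssim\|u\|_{s/(2s+2)}^{2s+2}\le\|u\|_0^{2s+1}\|u\|_s .
$$
Theorem 1 (ii) follows from (4), since $\Theta$ is increasing and $\Psi_s(A,B)^2\asymp A^{2s+2}\Theta(B^2/A^{2s+2})$.

For general $u\in H^s$, apply the upper bounds for the actions to $\Pi_Nu$. Apply the upper bounds for the potential to the smooth potentials obtained by truncating the sequence $\Omega(u)$. In both cases the continuity of $\Omega^{\pm1}$ and Fatou's lemma allow us to pass to the limit. ∎

## 3 Linearising the Riccati Equation

On the Hilbert space of sequences $Y=(Y_k)_{k\ge1}$ of $\ell$-periodic functions, with $\|Y\|^2=\sum\|Y_k\|^2$, define
$$
(JY)_k=k^{-1}DY_k+uY_{k-1}+\bar uY_{k+1},\qquad Y_0=0 .
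$$
This is a bounded symmetric perturbation of $\bigoplus_k k^{-1}D$, hence self-adjoint. Let $\psi=(u,0,0,\dots)$.

**Lemma 5.** *Let $u$ be smooth and periodic. For $z\notin\mathbb R$ the equation*
$$
zf=Df+u+\bar uf^2\tag{5}
$$
*has a periodic solution $f(x,z)$, analytic in $z$, with $|f|<1$ and $(z-J)^{-1}\psi=(f^k)_{k\ge1}$. Moreover,*
$$
m(z):=\mathbb E\,\bar uf=\int\frac{\mathrm d\mu(t)}{z-t},
$$
*and $p=z-2m$ in the upper half plane. The measure $\mu$ is the spectral measure of $\psi$ for $J$, and for every bounded Borel function $\chi$ of compact support*
$$
\|\chi(J)\psi\|^2=\int|\chi|^2\,\mathrm d\mu,\qquad|(\chi(J)\psi)_k|\le\frac1\pi\int|\chi|\,\mathrm dt\quad\text{a.e.}\tag{6}
$$

*Proof.* Solutions of (2) satisfy $(|y_2|^2-|y_1|^2)'=-\eta|y|^2$. So for $\eta\ne0$ no multiplier has modulus one. Take the Floquet solution that decays at $+\infty$ if $\eta>0$, and at $-\infty$ if $\eta<0$. Then $|y_2|>|y_1|$, and $f=y_1/y_2$ is periodic, analytic in $z$, and solves (5). Multiplying (5) by $f^{k-1}$ gives $(z-J)(f^k)_{k\ge1}=\psi$. Thus $m$ is the Cauchy transform of the spectral measure of $\psi$.

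Since $y_2'/y_2=i(z/2-\bar uf)$, the function $p-z+2m$ takes values in $(4\pi/\ell)\mathbb Z$ on the upper half plane. It tends to zero at $i\infty$, so it vanishes. Stieltjes inversion now identifies the spectral measure with $\mu$.

For $g\in L^2$, the complex measure $G\mapsto\mathbb E\,\bar g\,(1_G(J)\psi)_k$ has the Cauchy transform $\mathbb E\,\bar gf^k$, which is bounded by $\mathbb E|g|$ in both half planes. Hence this measure has a density bounded by $\mathbb E|g|/\pi$. Duality gives the second part of (6). ∎

From here until the end of Section 6, $u$ is normalised. Then $\mu$ is a probability measure, and all its moments are finite because $\psi$ lies in the domain of every power of $J$. Put
$$
R(z)=\int\frac{P(t)\,\mathrm d\mu(t)}{z-t},\qquad d(t)=\bigl||t|-2\bigr|,\qquad\rho(\tau)=\int\frac{|P|}{d+\tau}\,\mathrm d\mu\quad(\tau>0).
$$

**Lemma 6.** *One has $|P(t)-t|\le2$, and hence $\rho(1)\asymp\int\min(1,|P|)\,\mathrm d\mu$. Furthermore,*
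$$
R=zm-m^2-1,\qquad p^2=z^2-4-4R,\tag{7}
$$
$$
\|Du\|^2\le\int(P^2+2|P|)\,\mathrm d\mu,\tag{8}
$$
$$
|P(t)|\le2|p(t+i\eta)|\qquad(t\in\mathbb R,\ \eta>0).\tag{9}
$$

*Proof.* We have $|m|\le1$, and $t-P=2\operatorname{Re}m$ on the real axis. This gives the first claim. The function $m^2$ is bounded on the upper half plane, and its boundary values satisfy $-\frac1\pi\operatorname{Im}m^2\,\mathrm dt=(t-P)\,\mathrm d\mu$. By Poisson's formula it has the same imaginary part as
$$
\int\frac{t-P(t)}{z-t}\,\mathrm d\mu(t)=zm-1-R .
$$
Both functions vanish at $i\infty$, which proves (7). The first identity extends to $\eta<0$ by conjugation. Comparing its coefficients of $z^{-2}$ at $i\infty$ gives
$$
\int tP\,\mathrm d\mu=\|J\psi\|^2-1=\|Du\|^2+\mathbb E|u|^4-1\ge\|Du\|^2,
$$
and (8) follows.

The harmonic function $\arg(p-P(t))$ takes values in $(0,\pi)$. Its boundary values are at most $\pi/2$ almost everywhere to the right of $t$, and at least $\pi/2$ to the left. So its value at $t+i\eta$ lies in $[\pi/4,3\pi/4]$. Thus $|\operatorname{Re}p-P(t)|\le\operatorname{Im}p$ at this point, which gives (9). ∎

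For a constant potential one has $R=0$, the measure $\mu$ is the semicircle law on $[-2,2]$, and $f=mu$. To measure the deviation from this situation we introduce
$$
a=1-|f|^2,\qquad a_0=(\mathbb E\,a^{-1})^{-1},\qquad b=\frac a{a_0},\qquad
\delta=\frac{|f-mu|^2}{a_0}+b+\frac1b-2,
$$
and $\delta_0(z)=\mathbb E\,\delta(\cdot,z)$. Note that $|f-mu|^2+(a-a_0)^2\le\delta$ and $(\log b)^2\le\delta$.

**Lemma 7.** *For $z\notin\mathbb R$,*
$$
-\operatorname{Im}(\bar uf)=\eta(a^{-1}-1)+\tfrac12(\log b)',\qquad-\operatorname{Im}m=\eta(a_0^{-1}-1),\tag{10}
$$
$$
\delta_0=\frac{1-|m|^2}{a_0}-1=-\frac{\operatorname{Im}(R\bar m)}\eta .\tag{11}
$$
*If also $|z|\le10$, then*
$$
\|Df\|^2\lesssim\eta^{-4}\rho(1).\tag{12}
$$

*Proof.* For (10), multiply (5) by $\bar f/a$, take imaginary parts, and average. The first identity in (11) follows from $\|f-mu\|^2=1-\mathbb Ea-|m|^2$ and $\mathbb E\,b^{-1}=1$. For the second, (7) gives
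$$
-\operatorname{Im}(R\bar m)=-(1-|m|^2)\operatorname{Im}m-\eta|m|^2,
$$
and we insert (10).

Let $|z|\le10$. Then $|z-t|\gtrsim|\eta|(1+d(t))$, so $\delta_0+|R|^2\lesssim\eta^{-2}\rho(1)$. With $r=f-mu$, equations (5) and (7) give
$$
\bar m\,Df=(\bar mz-|m|^2)r+f^2\bar r+(|m|^2-|f|^2)f+\bar mRu .
$$
By (11), $|m|^2-|f|^2=a-a_0-a_0\delta_0$ and $a_0\delta_0\le1$. Hence $|m|^2\|Df\|^2\lesssim\eta^{-2}\rho(1)$. If $\mu(|P|\le1)\ge1/2$, then $|m|\ge|\operatorname{Im}m|\gtrsim|\eta|$ and (12) follows. Otherwise $\rho(1)\gtrsim1$, and we use the bound $\|Df\|\le12$ from (5). ∎

## 4 Bounding the Actions

In this section and the next, $s=n+\sigma$ with $n$ an integer and $0\le\sigma<1$. A *monomial in $g$ of degree $k$ and weight $n+1$* is a product of $k$ factors $D^{j_i}g$ or $D^{j_i}\bar g$ with $\sum(j_i+1)=n+1$. We denote by $T_r$ the nearest point projection of $\mathbb C$ onto the disc $\{|w|\le r\}$. It is $1$-Lipschitz.

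**Proposition 8.** *One has $\mathcal I+1\lesssim[u]_s^2+\mathbb E|u|^{2s+2}$.*

*Proof.* As $|P|\le|t|+2$ and $\mathbb E|u|^{2s+2}\ge1$, it suffices to bound $\int|t|^{2s}\mathrm d\mu$. The vector $Q=J^n\psi$ has at most $n+1$ nonzero components. Each is a fixed linear combination of monomials in $u$ of weight $n+1$. If $\sigma=0$, then $\int|t|^{2s}\mathrm d\mu=\|Q\|^2$, and Lemma 12 of the appendix applies.

Let $\sigma>0$. For $N>0$ put $Y_k=T_{N^{n+1}}(\Pi_NQ_k)$. By the spectral theorem,
$$
\int t^{2n}\min(1,t^2/N^2)\,\mathrm d\mu\le2\|Q-Y\|^2+2N^{-2}\|JY\|^2 .
$$
To estimate the right hand side we use
$$
\begin{aligned}
\|Q_k-Y_k\|&\le\|Q_k1_{|Q_k|>N^{n+1}}\|+\|(1-\Pi_N)Q_k\|,\\
\|DY_k\|&\le\|D\Pi_NQ_k\|,\\
\|uY_k\|&\le N^{n+1}\|u1_{|u|>N}\|+\|uQ_k1_{|u|\le N}\|+N\|Q_k-Y_k\|.
\end{aligned}
$$
Integrating against $N^{2\sigma-1}\mathrm dN$ over $(0,\infty)$ gives
$$
\int|t|^{2s}\mathrm d\mu\lesssim\mathbb E|u|^{2s+2}+\sum_k\Bigl([Q_k]_\sigma^2+\mathbb E|Q_k|^{\frac{2s+2}{n+1}}+\mathbb E|u|^{2\sigma}|Q_k|^2\Bigr).
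$$
By Young's inequality, $|u|^{2\sigma}|Q_k|^2\le|u|^{2s+2}+|Q_k|^{(2s+2)/(n+1)}$. Lemma 12 completes the proof. ∎

## 5 Bounding the High Frequencies

The following bounds contain no additive constant, which is essential for (4).

**Proposition 9.** *One has $\mathbb E\bigl(|u|^{2s+2}1_{|u|>8}\bigr)\lesssim\mathcal I$. Moreover,*
$$
[(1-\Pi_1)u]_s^2\lesssim\mathcal I+\rho(1)\quad(0<s<1),\qquad
[u]_s^2\lesssim\mathcal I+\int|P|\,\mathrm d\mu\quad(s\ge1).
$$

*Proof.* Let $N$ run through $4,8,16,\dots$ and put $\mu_N=\mu(|t|\ge N)$. Since $|P|\ge|t|/2$ for $|t|\ge4$, we have $\sum N^{2s}\mu_N\lesssim\mathcal I$. By (6), the function $u_N=(1_{(-N,N)}(J)\psi)_1$ satisfies
$$
|u_N|\le N,\qquad\|u-u_N\|^2\le\mu_N .
$$
Thus $\mathbb E(|u|^21_{|u|>2N})\le4\mu_N$, and summation gives the first claim.

Next we show that $v=(J^n\psi)_1$ satisfies
$$
[(1-\Pi_1)v]_\sigma^2\lesssim\mathcal I+\rho(1).\tag{13}
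$$
Fix $\chi\in C_c^\infty(-8,8)$ with $0\le\chi\le1$ and $\chi=1$ on $[-4,4]$. Then $v=v^0+\sum_NY_1^N$, where
$$
v^0=(J^n\chi(J)\psi)_1,\qquad Y^N=J^n(1-\chi(J))1_{N\le|J|<2N}\,\psi .
$$
The Helffer–Sjöstrand formula [3, Section 2.2] represents $J^n\chi(J)$ as $\int w(z)(z-J)^{-1}\mathrm d^2z$. Here $w$ depends only on $n$ and $\chi$, is supported in $|z|\le10$, and satisfies $|w|\lesssim\eta^2$. Hence $v^0=\int w(z)f(\cdot,z)\,\mathrm d^2z$, and (12) gives $\|Dv^0\|^2\lesssim\rho(1)$.

By (6), $\|Y^N\|+N^{-1}\|JY^N\|\lesssim N^n\mu_N^{1/2}$ and $|Y_2^N|\lesssim N^{n+1}$. From
$$
DY_1^N=(JY^N)_1-\bar u_NY_2^N-(\bar u-\bar u_N)Y_2^N
$$
we obtain $\|DY_1^N\|\lesssim N^{n+1}\mu_N^{1/2}$. If $\sigma>0$, the Cauchy–Schwarz inequality at each frequency yields
$$
\Bigl[\sum_NY_1^N\Bigr]_\sigma^2\lesssim\sum_NN^{2\sigma}\bigl(\|Y_1^N\|^2+N^{-2}\|DY_1^N\|^2\bigr)\lesssim\mathcal I .
$$
If $\sigma=0$, the bound by $\mathcal I$ follows from the orthogonality of the vectors $Y^N$. This proves (13), and with it the case $s<1$, where $v=u$.

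Let $s\ge1$ and $Z=\mathcal I+\int|P|\,\mathrm d\mu$. By (8), $\|Du\|^2\lesssim Z$. We have $v=D^nu+Q(u)$, where $Q$ is a linear combination of monomials of weight $n+1$ and degree at least two. In view of (13), it remains to prove for every $\varepsilon>0$ that
$$
[(1-\Pi_1)Q(u)]_\sigma^2\le\varepsilon[u]_s^2+C_\varepsilon Z.\tag{14}
$$

Write $u=u_0+g$ with $u_0=\chi(D)T_8u$. Each derivative $D^ju_0$, $j\ge0$, is bounded by a constant, and $[u_0]_r\le C_r\|Du\|$ for $r\ge1$. In
$$
g=(u-T_8u)+(1-\chi(D))T_8u
$$
the second summand is bounded and has $L^2$ norm $O(\|Du\|)$. Together with the first claim this gives
$$
\mathbb E|g|^q\lesssim Z\quad(2\le q\le2s+2),\qquad[g]_s^2\lesssim[u]_s^2+Z .
$$

Every term of $DQ(u_0)$ has a differentiated factor, so $\|DQ(u_0)\|^2\lesssim Z$. The difference $Q(u)-Q(u_0)$ is a sum of terms $\beta\tilde Q$. Here $|\beta|+|\beta'|\lesssim1$, and $\tilde Q$ is a monomial in $g$ of weight $n'+1\le n+1$, whose degree is at least two if $n'=n$. Interpolation between $L^2$ and $H^1$ gives $[\beta\tilde Q]_\sigma\lesssim\|\tilde Q\|+[\tilde Q]_\sigma$. Now apply Lemma 12 with $r=n'$ and with $r=n'+\sigma$. If $r=s$, use its second statement. If $r<s$, use its first statement and $[g]_r^2\le\varepsilon[g]_s^2+C_\varepsilon\|g\|^2$. This proves (14). ∎

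Propositions 8 and 9 prove (3). They also prove (4) for $s\ge1$, since then $\int|P|\,\mathrm d\mu\le\mathcal I^{1/(2s)}$.

## 6 Bounding the Low Frequencies

Put $\Lambda(\tau)=\rho(\tau)/\tau$. This is a nonincreasing function of $\tau$.

**Proposition 10.** *There is an absolute constant $\tau_0\in(0,1)$ such that for $0<\tau\le\tau_0$*
$$
\|u(\cdot+1/\tau)-u\|^2\lesssim\Lambda(\tau).
$$

In the proof we attach to each interval of length $1/\tau$ an analytic function $V$, which for a plane wave is identically equal to the wave number. Its value at $i$ gives the increment of the phase. Its values near $2$ and $-2$ almost cancel each other, and the defect $\delta$ controls its variation in between.

*Proof.* Write $h=1/\tau$ and $\Lambda=\Lambda(\tau)$. We may assume that $\Lambda$ is smaller than a suitable absolute constant.

*Step 1. Global estimates.* Let $z_\pm=\pm2+i\tau$, and let $\gamma$ be the polygonal path through $z_-$, $-2+i$, $2+i$, $z_+$. Let $\Gamma'\subset\Gamma$ be the unions of the open discs with centres $\zeta\in\gamma$ and radii $\operatorname{Im}\zeta/8$ and $\operatorname{Im}\zeta/2$, respectively. On $\Gamma$ we have
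$$
\tau/2\le\eta\le3/2,\qquad|z^2-4|\lesssim\eta,\qquad|z-t|\gtrsim d(t)+\eta\quad(t\in\mathbb R),
$$
and the section of $\Gamma$ at height $\eta$ has length $O(\eta)$.

Hence $|R|\lesssim\rho(\tau)\lesssim\Lambda\eta$ on $\Gamma$, and $|p|\lesssim\sqrt\eta$ by (7). If $\eta<1/2$, then $|\operatorname{Re}z|\ge3/2$ and so $|\operatorname{Im}p^2|\ge\eta$. If $\eta\ge1/2$, we use $\operatorname{Im}p\ge\eta$. In both cases $\operatorname{Im}p\asymp\sqrt\eta$. Since $\operatorname{Im}p=\eta(2/a_0-1)$ and $m(z-m)=1+R$, we get
$$
a_0\asymp\sqrt\eta,\qquad|\operatorname{Im}m|\lesssim\sqrt\eta,\qquad|m|\asymp1\qquad\text{on }\Gamma.\tag{15}
$$
Now (11) gives
$$
\delta_0\le\frac{|\operatorname{Im}R|+|R||\operatorname{Im}m|}\eta\lesssim\int\frac{|P|\,\mathrm d\mu}{(d+\eta)^2}+\frac{\rho(\tau)}{\sqrt\eta}.
$$
Therefore
$$
\delta_0(z_\pm)\lesssim\Lambda,\qquad\delta_0(i)+\int_\Gamma\delta_0\frac{\mathrm d^2z}\eta\lesssim\tau\Lambda.\tag{16}
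$$

*Step 2. Localisation.* Let $g=f(\cdot,i)$. For $x\in\mathbb R$ denote by $\langle\cdot\rangle$ the mean over $[x,x+h]$, and put
$$
\delta^*(z)=\langle\delta(\cdot,z)\rangle+\delta(x,z)+\delta(x+h,z),
$$
$$
S(x)=\Lambda+\delta^*(z_+)+\delta^*(z_-)+h\Bigl(\delta^*(i)+\langle|Dg|^2\rangle+\int_\Gamma\delta^*\frac{\mathrm d^2z}\eta\Bigr).
$$
By (12) and (16), $\mathbb ES\lesssim\Lambda$. Also $\|g-m(i)u\|^2\lesssim\Lambda$ and $|m(i)|\asymp1$. So it suffices to prove
$$
|g(x+h)-g(x)|\lesssim\sqrt{S(x)}.\tag{17}
$$
Fix $x$. As $|g|<1$, we may assume that $S=S(x)$ is small.

Recall that $|m|^2-|f|^2=a-a_0-a_0\delta_0$. At $z=i$ we thus have
$$
\bigl\langle|g-mu|^2+(|g|^2-|m|^2)^2+|Dg|^2\bigr\rangle\lesssim\tau S.\tag{18}
$$
In particular $U:=\langle|u|^2\rangle=1+O(\sqrt S)$. Define $M(z)=\langle\bar uf\rangle$.

If $z\in\Gamma'$, the disc of radius $\eta/8$ about $z$ lies in $\Gamma$, and the mean of $\langle\delta\rangle$ over this disc is $O(\tau S/\eta)=O(S)$. By subharmonicity, $\langle|f-mu|^2\rangle\lesssim a_0S$ at $z$. By the Schwarz–Pick lemma and (15), the values of $b(y,\cdot)$ on the disc are comparable to each other, uniformly in $y$. Consequently,
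$$
\langle\delta\rangle\lesssim1,\qquad M=mU+O(\sqrt S),\qquad|M|\asymp1\qquad\text{on }\Gamma'.
$$

*Step 3. The local wave number.* On $\Gamma'$ define
$$
V(z)=z-M-\frac UM,\qquad\alpha=1-\frac{|M|^2}U,\qquad X=\frac\alpha{a_0},\qquad Y=\langle b^{-1}\rangle .
$$
The function $V$ is analytic, and $1-\alpha\asymp1$. Since $\alpha-\langle a\rangle=\min_{c\in\mathbb C}\langle|f-cu|^2\rangle$, we have
$$
0\le\alpha-\langle a\rangle\le\langle|f-mu|^2\rangle.\tag{19}
$$
It follows that $XY\ge\langle b\rangle\langle b^{-1}\rangle\ge1$ and $X+Y\le2+\langle\delta\rangle$. As $\langle\delta\rangle\lesssim1$, this implies
$$
|XY-1|+|X-1|^2+|Y-1|^2\lesssim\langle\delta\rangle.\tag{20}
$$
Averaging (10) over $[x,x+h]$ gives
$$
-\operatorname{Im}M=\eta(Y/a_0-1)+\beta,\qquad|\beta|\le\tau\sqrt{\delta^*}.\tag{21}
$$
Hence
$$
(1-\alpha)\operatorname{Im}V=(1-\alpha)\eta+\alpha\operatorname{Im}M=\eta(1-XY)-\alpha\beta,
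$$
and so $|\operatorname{Im}V|\lesssim\eta\delta^*+\tau\sqrt{\eta\delta^*}$ on $\Gamma'$.

At the centre of a disc of radius $r$, the derivative of an analytic function is bounded by $Cr^{-3}$ times the $L^1$ norm of its imaginary part on the disc. Integrating this bound along $\gamma$ and using the Cauchy–Schwarz inequality, we find
$$
|V(z_\pm)-V(i)|\lesssim\int_{\Gamma'}|\operatorname{Im}V|\frac{\mathrm d^2z}{\eta^2}
\lesssim\tau S+\tau\sqrt{\tau S\log(2/\tau)}\lesssim\tau\sqrt S.\tag{22}
$$

*Step 4. Cancellation of the two ends.* Let $z=z_\pm$. Here $m=(z-p)/2=\pm1+O(\sqrt\tau)$, so $\pm\operatorname{Re}M>0$. Therefore
$$
\pm\operatorname{Re}V(z_\pm)=2-2\sqrt U-H(U,\alpha,\operatorname{Im}M),
$$
where
$$
H(U,\alpha,y)=\frac{2-\alpha}{1-\alpha}\sqrt{U(1-\alpha)-y^2}-2\sqrt U .
$$
The function $H$ is smooth near $(1,0,0)$ and is $O(\alpha^2+y^2)$ there. By (7), $z-m-1/m=R/m$. So the same computation with $(1,m)$ in place of $(U,M)$ gives
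$$
H(1,1-|m|^2,\operatorname{Im}m)=\mp\operatorname{Re}(R/m)=O(\tau\Lambda).
$$

Compare the two triples of arguments. Their first entries differ by $O(\sqrt S)$. By (10), (11), (15), (16), (20) and (21), their other entries are $O(\sqrt\tau)$ and differ by $O(\sqrt{\tau S})$. On the segment between them, $\partial_UH=O(\tau)$ and $\partial_\alpha H,\partial_yH=O(\sqrt\tau)$. Thus $H(U,\alpha,\operatorname{Im}M)=O(\tau\sqrt S)$ at both ends.

The term $2-2\sqrt U$ cancels in $\operatorname{Re}V(z_+)+\operatorname{Re}V(z_-)$. With (22) we conclude that
$$
\operatorname{Re}V(i)=O(\tau\sqrt S).\tag{23}
$$

*Step 5. The phase.* Let $z=i$. By (5),
$$
\langle\bar gDg\rangle=z\langle|g|^2\rangle-\bar M-\langle\bar ug|g|^2\rangle .
$$
By (18), both $|g|^2$ and $\bar ug=\bigl(|g|^2-g\,\overline{(g-mu)}\bigr)/\bar m$ have variance $O(\tau S)$ on $[x,x+h]$. So the last term equals $M\langle|g|^2\rangle+O(\tau S)$. By (19), $\bar M=(1-\alpha)U/M=\langle|g|^2\rangle U/M+O(\tau S)$. Hence $\langle\bar gDg\rangle=\langle|g|^2\rangle V(i)+O(\tau S)$, and (23) gives
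$$
\int_x^{x+h}\operatorname{Re}(\bar gDg)=O(\sqrt S).
$$

Since $h\ge1$, the Sobolev inequality and (18) show that $|g|^2=|m|^2+O(\sqrt S)$ everywhere on $[x,x+h]$. We can therefore write $g=|g|e^{-i\varphi}$ there, with $|\varphi'|\lesssim|Dg|$ and $\operatorname{Re}(\bar gDg)=|g|^2\varphi'$. Using (18) once more,
$$
|m|^2\int_x^{x+h}\varphi'=O(\sqrt S)+\int_x^{x+h}(|m|^2-|g|^2)\varphi'=O(\sqrt S).
$$
So both the modulus and the phase of $g$ change by $O(\sqrt S)$. This is (17). ∎

*Proof of (4) for $0<s<1$.* If $\mathcal I\ge1$, then (4) follows from (3). If $\mathcal I=0$, then $u$ is constant by (8). So let $0<\mathcal I<1$ and put
$$
\eta_0=\mathcal I^{2/(2s+3)},\qquad q=\min\{1,1/(2s)\},\qquad\nu=q(s+3/2)>1 .
$$
By Lemma 6, $\rho(1)\lesssim\mathcal I^q=\eta_0^\nu\le\mathcal I^\theta$. In view of Proposition 9, only $[\Pi_1u]_s$ remains to be estimated.

Fix $\tau\in[\eta_0,1]$ and let $K=1+\Lambda(\tau)$. Suppose that $\tau\le\eta\le1$ and $d(t)\le\eta$. Then $|R(t+i\eta)|\lesssim\rho(\eta)\le K\eta$, and so $|p(t+i\eta)|\lesssim\sqrt{K\eta}$ by (7). Using (9) and $\mu(d\le\eta)\le2\eta\sum_\pm|\operatorname{Im}m(\pm2+i\eta)|$, we get
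$$
\sup_{d\le\eta}|P|\lesssim\sqrt{K\eta},\qquad\mu(d\le\eta)\lesssim\sqrt K\,\eta^{3/2}.\tag{24}
$$
For $s\le1/2$ use the first bound, and for $s>1/2$ use the second one with Hölder's inequality. In both cases
$$
\int_{d\le\eta}|P|\,\mathrm d\mu\lesssim\sqrt K\,\eta_0^\nu\,\eta^{2-\nu}.
$$
Summing over $\eta=2^j\tau\le1$, $j\ge0$, gives
$$
\rho(\tau)\lesssim\rho(1)+\sum_\eta\frac1\eta\int_{d\le\eta}|P|\,\mathrm d\mu\lesssim\sqrt K\,\eta_0^\nu\,\tau^{1-\nu}.
$$
Thus $\Lambda(\tau)\lesssim\sqrt{1+\Lambda(\tau)}\,(\eta_0/\tau)^\nu$. This forces $K\lesssim1$ and
$$
\Lambda(\tau)\lesssim(\eta_0/\tau)^\nu,\qquad\eta_0\le\tau\le1.\tag{25}
$$

By Parseval's identity and Proposition 10,
$$
[\Pi_1u]_s^2\lesssim\int_0^{\tau_0}\|u(\cdot+1/\tau)-u\|^2\tau^{2s-1}\mathrm d\tau\lesssim\eta_0^{2s}+\int_{\eta_0}^1\Lambda(\tau)\tau^{2s-1}\mathrm d\tau .
$$
We have $\nu=2s$ only for $s=3/4$. For all other $s$, (25) bounds the right hand side by a multiple of $\eta_0^{\min(2s,\nu)}=\mathcal I^\theta$.

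For $s=3/4$ we have $\eta_0^{2s}=\mathcal I^{2/3}$. Fubini's theorem and Hölder's inequality give
$$
\int_{\eta_0}^1\frac{\rho(\tau)}{\sqrt\tau}\,\mathrm d\tau\lesssim\int\frac{|P|\,\mathrm d\mu}{(d+\eta_0)^{1/2}}
\le\mathcal I^{2/3}\Bigl(\int\frac{\mathrm d\mu}{(d+\eta_0)^{3/2}}\Bigr)^{1/3}.
$$
By (24) with $K\lesssim1$, the last integral is $O(\log(2/\eta_0))$. This proves (4), and completes the proof of Theorem 1. ∎

## 7 Dark Solitons, Modulated Waves, and Optimality

**Proposition 11.** *Let $s>0$. For every sufficiently small $y>0$ there is a smooth potential $u$ of period $\ell\le y^{-1/(2s)}$ with*
$$
|u|\le1,\qquad\mathcal I\lesssim y,\qquad[u]_s^2\gtrsim\Theta(y).
$$

*Proof for $s>3/4$.* Take the train of dark solitons $u=\kappa\operatorname{sn}(x,\kappa)$, with the modulus $\kappa\in(0,1)$ chosen so that the minimal period is $\ell=y^{-1/(2s)}$. From $u'^2=(1-u^2)(\kappa^2-u^2)$ we find that $q=u^2+u'$ satisfies
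$$
q'=u(2q-1-\kappa^2),\qquad q'^2=(2q-1-\kappa^2)(q^2-\kappa^2).
$$
So $q$ has minimal period $\ell$, and up to a translation and an additive constant it is the Lamé potential $2\wp$. For this potential only the first gap of Hill's equation is open [15, Chapter 7]. The spectrum starts at $0$, because $\exp\int_0^xu$ is a positive periodic solution of $-w''+qw=0$.

If $(y_1,y_2)$ solves (2), then $w=y_1+iy_2$ solves $-w''+qw=(z/2)^2w$. For $z\ne0$ this correspondence is bijective, so the two equations have the same multipliers. Moreover $P$ is odd, since $u$ is real. Thus only the gaps of (2) with indices $\pm1$ are open, and $\mathcal I\le(2\pi/\ell)^{2s}\lesssim y$.

Let $\nabla g=g(\cdot+1)-g$ and $n=\lceil s\rceil$. As $y\to0$, $u$ tends to $\tanh$ locally uniformly, and $\nabla^n\tanh$ is a nonzero analytic function. Hence
$$
[u]_s^2\gtrsim\|\nabla^nu\|^2\ge\frac1\ell\int_0^1|\nabla^nu|^2\,\mathrm dx\gtrsim y^{1/(2s)} .\qquad∎
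$$

*Proof for $s\le3/4$.* Put
$$
\eta_0=y^{2/(2s+3)},\qquad\eta_j=4^j\eta_0,\qquad\ell=\eta_0^{-3/2}\le y^{-1/(2s)} .
$$
Let $n=1$ if $s<3/4$. If $s=3/4$, let $n$ be the largest integer with $\eta_n\le\eta_0^{2/3}$, so that $n\asymp\log(1/y)$. Divide $[0,\ell]$ into intervals $K_0,\dots,K_n$, where for $j\ge1$ the length of $K_j$ is
$$
\ell_j=n^{-2/3}\eta_j^{-3/2}=n^{-2/3}8^{-j}\ell .
$$
Note that $\ell_j\eta_j\ge n^{-2/3}\eta_0^{-1/3}$ is large.

Fix real $\phi_0,\phi_1\in C_c^\infty(0,1)$ with $|\phi_1|\le\phi_0\le1$, $\int\phi_1=0$, and $\phi_1=1$ on $[1/5,2/5]$. On $K_j$, $j\ge1$, let $W$ and $v$ be the functions $\eta_j\phi_0$ and $\eta_j\phi_1$, transplanted affinely from $[0,1]$. Set $W=v=0$ on $K_0$ and extend periodically. Define
$$
u=\alpha e^{-i\varphi},\qquad\alpha=1-W,\qquad\varphi'=v .
$$
Then $u$ is $\ell$-periodic, $|v|+2\alpha\le2$, and
$$
\mathbb E(\alpha'^2+v'^2)\lesssim\sum_{j=1}^n\frac{\eta_j^2}{\ell\ell_j}\lesssim n^{2/3}\eta_0^{23/6}\lesssim\eta_0^{7/2}.\tag{26}
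$$

*The Sobolev norm.* On a fifth of $K_j$ the function $u$ is a plane wave with wave number $\eta_j$. So $\|u(\cdot+h)-u\|^2\gtrsim\ell_j/\ell$ for $1\le h\eta_j\le2$. These ranges of $h$ are disjoint, and therefore
$$
[u]_s^2\asymp\int_0^\infty\|u(\cdot+h)-u\|^2\frac{\mathrm dh}{h^{2s+1}}\gtrsim\sum_{j=1}^n\frac{\ell_j}\ell\eta_j^{2s}\asymp n^{1/3}\eta_0^{2s}\asymp\Theta(y).
$$

*The measure $\mu$.* We claim that
$$
\mu(d\le\tau)\lesssim\tau^{3/2}\quad(\eta_0\le\tau\le1),\qquad
\mu(|t|\ge2+\tau)\lesssim\eta_0^{7/2}\tau^{-2}\quad(\tau>0).\tag{27}
$$
For $|z|>2$ the function $w=(z-v)/\alpha$ satisfies $|w|>2$. Let $\zeta$ be the root of $\zeta+1/\zeta=w$ with $|\zeta|<1$. Put $f_0=\zeta e^{-i\varphi}$ and $F(z)=(f_0^k)_{k\ge1}$. A direct computation gives
$$
(z-J)F=\psi-\Xi,\qquad\Xi_k=f_0^{k-1}e^{-i\varphi}D\zeta .
$$

We have $|\zeta|\lesssim1/|z|$, $|w'|\lesssim|z|(|\alpha'|+|v'|)$ and $|\zeta'|=|\zeta w'||w^2-4|^{-1/2}$. From $|1+\zeta^2|\ge2|\zeta|$ and the parallelogram law,
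$$
\sqrt2\,(1-|\zeta|^2)\ge|1-\zeta^2|=|\zeta||w^2-4|^{1/2}.
$$
Also $|z\mp2|\le2|z-v\mp2\alpha|$, so $|w^2-4|\gtrsim|z^2-4|$. Summing the geometric series and using (26), we obtain
$$
\|F\|^2\lesssim|z^2-4|^{-1/2},\qquad\|\Xi\|^2\lesssim\eta_0^{7/2}|z||z^2-4|^{-3/2}.
$$
At $z=\pm2+i\tau$ with $\eta_0\le\tau\le1$ it follows that
$$
\|(z-J)^{-1}\psi\|\le\|F\|+\|\Xi\|/\tau\lesssim\tau^{-1/4}.
$$
By Lemma 5 this gives the first bound in (27).

For the second, let $E$ be the spectral projection of $J$ onto $\{|t|\ge2+\tau\}$. Integrate $EF=(z-J)^{-1}E(\psi-\Xi)$ over the circle $|z|=2+\tau/2$. Since $F$ is analytic for $|z|>2$ and $zF\to\psi$ at infinity, the left hand side gives $2\pi iE\psi$. The function $(z-J)^{-1}E\psi$ is analytic inside the circle. Hence
$$
\|E\psi\|\lesssim\frac1\tau\oint\|\Xi\|\,|\mathrm dz|\lesssim\frac{\eta_0^{7/4}}\tau,
$$
which completes the proof of (27).

*The function $P$.* Let $t$ lie in an open gap. The decaying Floquet solution extends continuously to $z=t$, where $|y_1|=|y_2|$. Write $f=e^{-i(\varphi+\omega)}$ with $\omega$ real. By (5), Lemma 5 and $\mathbb Ev=0$,
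$$
\omega'=t-v-2\alpha\cos\omega,\qquad P(t)=\mathbb E\,\omega' .
$$
Both $\tilde\omega=\omega$ and $\tilde\omega=\pi-\omega$ satisfy
$$
\tilde\omega'\le|t|-2+3W+2(1-\cos\tilde\omega).
$$
Suppose that $|t|-2+3W\le c$ on an interval $K$. If $c<0$, then $\lfloor\tilde\omega/2\pi\rfloor$ cannot increase on $K$. If $c\ge0$, it increases by at most $1+|K|\sqrt{c(c+4)}/2\pi$, because a full turn takes a length of at least
$$
\int_0^{2\pi}\frac{\mathrm d\omega}{c+2-2\cos\omega}=\frac{2\pi}{\sqrt{c(c+4)}} .
$$
Apply this to $K_0,\dots,K_n$, and recall that $\ell_j\sqrt{\eta_j}\ge1$. We find $P(t)=0$ if $|t|<2-3\eta_n$, and
$$
|P(t)|\lesssim\frac1\ell\sum_{j\ge1,\ 3\eta_j\ge d}\ell_j\sqrt{\eta_j}\lesssim\frac{n^{-2/3}\eta_0^{3/2}}{d+\eta_0}\quad(|t|<2),
\qquad
|P(t)|\lesssim\sqrt{\eta_0}+\sqrt d+d\quad(|t|\ge2).
$$

Together with (27) this yields
$$
\mathcal I\lesssim\sum_{j=0}^{n+1}\Bigl(\frac{n^{-2/3}\eta_0^{3/2}}{\eta_j}\Bigr)^{2s}\eta_j^{3/2}
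+\eta_0^{s+3/2}+\sum_{j\ge0}(\eta_j^s+\eta_j^{2s})\frac{\eta_0^{7/2}}{\eta_j^2}.
$$
For $s=3/4$ each term of the first sum equals $\eta_0^{9/4}/n$, and for $s<3/4$ this sum has three terms. In both cases $\mathcal I\lesssim\eta_0^{s+3/2}=y$. ∎

*Proof of Theorem 2.* The upper bounds follow from Theorem 1, since $\Phi_s$ and $\Psi_s$ increase in both arguments. Note that the approximation argument of Section 2 gives Theorem 1 (ii) for every $u\in L^2$ with $\|\Omega(u)\|_s<\infty$. Multiplying $A$ and $B$ by a constant changes $\Phi_s$ and $\Psi_s$ by bounded factors. So for the lower bounds it suffices to meet the constraints up to constants.

Let $N=\lceil(B/A)^{1/s}\rceil$. The plane wave $Ae^{-2\pi iNx}$ has $p(z)=2\pi N+\sqrt{(z-2\pi N)^2-4A^2}$, so its only nonzero action is $I_N=A^2$. Hence both suprema are $\gtrsim B$.

(i) Fix $\phi\in C_c^\infty(0,1)$ with $\int|\phi|^2=1$, and let $u=A\sqrt{LN}\,\phi(LNx)$ on $[0,1]$, where $L\ge1$. Then
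$$
\|u\|_0=A,\qquad\|u\|_s\lesssim L^sB,\qquad\int_{\mathbb T}|u|^{2s+2}\,\mathrm dx\ge A^{2s+2}(LN)^s .
$$
If $L$ is large enough in terms of $s$, Theorem 3 gives $\|\Omega(u)\|_s^2\gtrsim A^{2s+2}N^s\ge A^{2s+1}B$.

(ii) Let $y=B^2/A^{2s+2}$. If $y\gtrsim1$, then $\Psi_s(A,B)\asymp B$ and we are done. Otherwise take $u$ from Proposition 11. Since $B\ge A$, its period satisfies $\ell\le y^{-1/(2s)}\le A$. Choose a multiple $r$ of $\ell$ in $[A/2,A]$. Then $\tilde u(x)=ru(rx)$ is $1$-periodic, $\|\Omega(\tilde u)\|_0\le A$, and
$$
\|\Omega(\tilde u)\|_s^2\lesssim A^2+A^{2s+2}y\lesssim B^2,\qquad
\|\tilde u\|_s^2\gtrsim A^{2s+2}\Theta(y)\asymp\Psi_s(A,B)^2 .\qquad∎
$$

## Appendix A. Estimates of monomials

**Lemma 12.** *Let $g$ be smooth and periodic, and let $Q$ be a monomial in $g$ of degree $k$ and weight $n+1$. Let $r=n+\sigma$ with $0\le\sigma<1$, and put $X=[g]_r^2$ and $Y=\mathbb E|g|^{2r+2}$. Then*
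$$
[Q]_\sigma^2+\mathbb E|Q|^{\frac{2r+2}{n+1}}\le C_r(X+Y).
$$
*If $k\ge2$, then $[Q]_\sigma^2\le\varepsilon X+C_{r,\varepsilon}Y$ for every $\varepsilon>0$. The constants do not depend on the period.*

*Proof.* The case $r=0$ is trivial. All terms scale alike under $g(x)\mapsto\lambda g(\lambda x)$, so we may take the period to be one. For real $0\le j\le r$ put $q_j=(2r+2)/(j+1)$. Complex interpolation between $L^{2r+2}$ and $H^r$ [2], applied to $g-\mathbb Eg$ if $j>0$, gives the Gagliardo–Nirenberg inequality
$$
\||D|^jg\|_{L^{q_j}}\le CX^{\frac j{2r}}\,Y^{\frac{1-j/r}{2r+2}}\le C(X+Y)^{1/q_j}.
$$
For integer $j$ we may replace $|D|^j$ by $D^j$, by the boundedness of the Hilbert transform. Hölder's inequality then bounds $\mathbb E|Q|^{(2r+2)/(n+1)}$.

The fractional Leibniz rule on the torus [1] states that
$$
\||D|^\sigma(g_1g_2)\|_{L^q}\le C\||D|^\sigma g_1\|_{L^{p_1}}\|g_2\|_{L^{p_2}}+C\|g_1\|_{L^{p_3}}\||D|^\sigma g_2\|_{L^{p_4}}
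$$
whenever all exponents lie in $(1,\infty)$ and $1/q=1/p_1+1/p_2=1/p_3+1/p_4$. Iterating it, or using Hölder's inequality if $\sigma=0$, we get
$$
[Q]_\sigma\le C\sum_i\||D|^{j_i+\sigma}g\|_{L^{q_{j_i+\sigma}}}\prod_{l\ne i}\||D|^{j_l}g\|_{L^{q_{j_l}}}
\le CX^{\frac12-\frac{k-1}{2r}}\,Y^{\frac{k-1}{2r}} .
$$
Young's inequality gives both bounds for $[Q]_\sigma^2$. ∎

## References

1. Á. Bényi, T. Oh, T. Zhao, *Fractional Leibniz rule on the torus*, Proc. Amer. Math. Soc. 153 (2025).
2. J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.
3. E. B. Davies, *Spectral Theory and Differential Operators*, Cambridge University Press, 1995.
4. P. Deift, B. Simon, *Almost periodic Schrödinger operators III*, Comm. Math. Phys. 90 (1983).
5. L. D. Faddeev, L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.
6. B. Grébert, T. Kappeler, *The Defocusing NLS Equation and Its Normal Form*, European Mathematical Society, 2014.
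7. R. Johnson, J. Moser, *The rotation number for almost periodic potentials*, Comm. Math. Phys. 84 (1982).
8. T. Kappeler, B. Schaad, P. Topalov, *Semi-linearity of the non-linear Fourier transform of the defocusing NLS equation*, arXiv:1505.04455.
9. R. Killip, M. Vişan, X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018).
10. H. Koch, X. Liao, *Conserved energies for the one dimensional Gross–Pitaevskii equation*, arXiv:1801.08386; *low regularity case*, arXiv:2204.06293.
11. H. Koch, D. Tataru, *Conserved energies for the cubic NLS in 1-d*, arXiv:1607.02534.
12. E. Korotyaev, *Inverse problem and estimates for periodic Zakharov–Shabat systems*, J. Reine Angew. Math. 583 (2005).
13. E. Korotyaev, P. Kargaev, *Estimates for periodic Zakharov–Shabat operators*, arXiv:0803.2200.
14. S. Kotani, *Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schrödinger operators*, in: Stochastic Analysis, North-Holland, 1984.
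15. W. Magnus, S. Winkler, *Hill's Equation*, Interscience, 1966.
16. A. Maspero, *Tame majorant analyticity for the Birkhoff map of the defocusing nonlinear Schrödinger equation on the circle*, arXiv:1707.01668.
17. J.-C. Molnar, *New estimates of the nonlinear Fourier transform for the defocusing NLS equation*, arXiv:1403.1369, updated version.
18. D. Suragan, *The nonlinear Hausdorff–Young inequality*, arXiv:2608.15895.

*MSC 2020:* 35Q55, secondary 37K10, 34L40.

*Keywords:* defocusing NLS, Birkhoff map, action variables, fractional Sobolev norms, dark solitons.
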